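# On barcode complexes of multi-parameter persistence modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Signed barcodes and generalized persistence diagrams are obtained from the ranks of a persistence module by Möbius inversion. This raises two questions: (a) do their bars assemble into the module itself? (b) can the bars detect whether the module has a barcode in the usual sense? We answer both with a structure theorem valid for every module over every finite poset. Fix a family of intervals closed under one elementary operation, such as the rectangles of a grid or the family of all intervals. Then each module is the cohomology of a unique minimal complex of interval modules from the family that is exact on the associated ranks. This complex determines the module, its Euler characteristic is the signed barcode, and it lies in degree zero exactly when the module is a direct sum of bars from the family. For rectangles in $d$ parameters it has at most $2d-1$ terms, and its bars are counted by a local formula. They are stable under signed matchings with constant $2d-1$, which is optimal for $d\le 2$. In two parameters, the two outer terms are the obstructions to the two equations of weak exactness.

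**Keywords.** topological data analysis, multiparameter persistence, rank invariant, signed barcode

## 1 Introduction

Fix a field $\mathbf k$. A *persistence module* over a poset $P$ is a functor $M$ from $P$ to finite-dimensional vector spaces. An *interval* is a nonempty, convex and connected subset $J\subseteq P$. Its module $\mathbf k_J$ is $\mathbf k$ on $J$, with identity maps, and zero elsewhere. A *grid* is a product of $d$ finite chains, and its *rectangles* are the intervals $[s,t]=\{u: s\le u\le t\}$. When $d=1$, every module is a direct sum of interval modules, whose multiplicities follow by inclusion-exclusion from the *rank invariant* $r(s,t)=\operatorname{rank}M(s\le t)$.

No such decomposition exists for $d\ge2$ [9]. Botnan, Lebovici and Oudot [6] showed that a 2-parameter module is a direct sum of rectangle modules if and only if it is *weakly exact*. This means that every square with corners $s\le u,v\le t$ satisfies

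$$\operatorname{Ker}M(s\le t)=\operatorname{Ker}M(s\le u)+\operatorname{Ker}M(s\le v),\tag{1}$$

$$\operatorname{Im}M(s\le t)=\operatorname{Im}M(u\le t)\cap\operatorname{Im}M(v\le t).\tag{2}$$

They also counted the summands by an inclusion-exclusion formula in $r$. On an arbitrary module, that formula returns integers of both signs, which form the *signed barcode* of Botnan, Oppermann and Oudot [7]. Using all intervals and generalized ranks instead gives the *generalized persistence diagram* of Kim and Mémoli [16, 11].

These constructions are identities between integers, and no morphism relates their bars to the module. A positive signed barcode does not imply that the module decomposes, and the signed barcode is unstable [8]. Two examples suggest what is missing.

**Example 1.** On the square $\{00,10,01,11\}$, the two intervals that are not rectangles satisfy

$$\mathbf k_{\{00,10,01\}}\cong\operatorname{Ker}\big(\mathbf k_{\{00,10\}}\oplus\mathbf k_{\{00,01\}}\to\mathbf k_{\{00\}}\big),\qquad \mathbf k_{\{10,01,11\}}\cong\operatorname{Coker}\big(\mathbf k_{\{11\}}\to\mathbf k_{\{10,11\}}\oplus\mathbf k_{\{01,11\}}\big).$$

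Each formula lists the signed barcode, with the negative bar in degree $1$ in the first case and in degree $-1$ in the second. The module $\mathbf k_{\{00,10,01\}}\oplus\mathbf k_{\{00\}}$ has a positive signed barcode, because two copies of $\{00\}$ cancel. In the corresponding complex the differential does not join these copies, and both remain.

**Example 2.** On the grid $[1,3]\times[1,2]$, let $M_\lambda$ be the cokernel of

$$\mathbf k_{[2,3]\times\{2\}}\xrightarrow{\ (1,-1,\lambda)\ }\mathbf k_{[1,3]\times\{2\}}\oplus\mathbf k_{[2,3]\times[1,2]}\oplus\mathbf k_{\{(2,2)\}}.$$

Then $M_0$ is a sum of two interval modules and $M_1$ is indecomposable. The four rectangles are their common signed barcode, and one entry of the differential tells them apart.

We prove that every module has such a description, in exactly one minimal way, and for a wide choice of shapes. Let $P$ be finite, and write $J^\uparrow$ and $J^\downarrow$ for the upset and the downset generated by $J$.

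**Definition 3.** A *dictionary* is a set $\mathcal J$ of intervals of $P$ that contains all singletons and satisfies
$$I,K\in\mathcal J\ \text{ and }\ (I\subseteq K^\downarrow\text{ or }K\subseteq I^\uparrow)\quad\Longrightarrow\quad I^\uparrow\cap K^\downarrow\in\mathcal J.$$
A module is *$\mathcal J$-decomposable* if it is a direct sum of modules $\mathbf k_J$ with $J\in\mathcal J$. These $J$ are its *bars*.

The rectangles of a grid form a dictionary. So do all the intervals of any poset, the intervals with at most $p$ minimal and $q$ maximal elements, and the boxes in a product of zigzag posets (Lemma 21).

For an interval $J$ and any $x\in J$, set
$$\rho_JM=\operatorname{Im}\Big(\varprojlim_{J^\uparrow}M\to M_x\to\varinjlim_{J^\downarrow}M\Big).$$
For a rectangle $[s,t]$ this is the image of $M(s\le t)$. For any interval of a 2-dimensional grid, its dimension is the generalized rank of [16] (Lemma 22). In Section 2 we assemble these spaces into a module $\rho M$ over a partial order on $\mathcal J$.

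**Definition 4.** A *barcode complex* of $M$ is a bounded cochain complex $X$ of $\mathcal J$-decomposable modules such that $H^0(\rho X)\cong\rho M$ and $H^j(\rho X)=0$ for $j\ne0$. It is *minimal* if every component $\mathbf k_J\to\mathbf k_J$ of its differential is zero.

Concretely, $\rho_JX$ is the complex of vector spaces obtained by keeping only the bars that contain $J$. Taking singletons for $J$ shows that $X$ has cohomology $M$, in degree $0$. For rectangles, the definition says that $X$ is *rank-exact* in the sense of [7] (Proposition 11).

**Theorem 5 (Structure theorem).** *Let $\mathcal J$ be a dictionary on a finite poset $P$, and let $M$ be any module over $P$.*

1. *$M$ has a minimal barcode complex $\mathsf B(M)$, unique up to isomorphism. Every barcode complex of $M$ is the direct sum of $\mathsf B(M)$ and a contractible complex.*
2. *If $X,Y$ are barcode complexes of $M,N$, then $H^0$ is a bijection from homotopy classes of chain maps $X\to Y$ to morphisms $M\to N$. Moreover, $M\cong N$ if and only if $\mathsf B(M)\cong\mathsf B(N)$.*
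3. *Let $\beta^j(K)$ be the multiplicity of $\mathbf k_K$ in $\mathsf B^j(M)$. For all $J\in\mathcal J$,*
$$\dim\rho_JM=\sum_{K\supseteq J}\ \sum_j(-1)^j\beta^j(K).$$
4. *$M$ is $\mathcal J$-decomposable if and only if $\beta^j=0$ for all $j\neq0$.*

By item 3, $\sum_j(-1)^j\beta^j$ is the Möbius inversion of the ranks. For rectangles it is the signed barcode. For all intervals of a 2-dimensional grid it is the generalized persistence diagram. The numbers $\beta^j$ alone are not a complete invariant, as Example 2 shows: the rest of the information lies in the differential.

Complexes of interval modules have appeared before, as relative projective resolutions. Resolutions by hooks [7] are rank-exact, but they resolve a rectangle nontrivially. Resolutions by rectangles or by all intervals [2, 5, 10] leave these shapes intact, but they are not rank-exact. By Example 1 and uniqueness, a construction with both properties must extend to both sides of degree zero. Möbius homology [19] lifts Möbius inversion to graded vector spaces, rather than to a complex of bars with cohomology $M$.

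Our method is tilting theory [3, 15]. We show that $\rho$ sends the bars to a tilting module over the incidence algebra of $\mathcal J$. The argument follows the pattern of Ringel's characteristic tilting modules [20] for quasi-hereditary algebras of Reedy type [12], and $\mathsf B(M)$ is then a minimal tilting complex in the sense of Gruber [14]. On the algebraic side, the closest work is that of Aoki [1] on the Reedy structure of the endomorphism algebra of the interval modules. What makes this machinery apply to an arbitrary persistence module is the functor $\rho$.

**Contributions.**

- In Sections 2 and 3 we construct $\rho$ and prove Theorem 5.
- In Section 4 we show that, for rectangles, $\beta^j$ is the cohomology of an explicit local complex and vanishes for $|j|\ge d$ (Theorem 12). Every 2-parameter module is thus the middle cohomology of a canonical three-term complex of rectangle-decomposable modules.
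- In Section 5 we determine when either half of $\mathsf B(M)$ vanishes, for any dictionary (Theorem 13). The structure theorem of [6] is a special case.
- In Section 6 we prove that the bars of the rectangle complex are stable with constant $2d-1$ (Theorem 15). This extends Bjerkevik's theorem [4] from rectangle-decomposable modules to all finitely presented modules, with the same constant. For comparison, the bound of [8] for resolutions by hooks is $(2d-1)^2$.
- In Section 7 we use the signed barcode of a 2-parameter module to bound from below the number of parameters that the rank invariant misses (Theorem 20).

## 2 The module of ranks

In this section and the next, $P$ is a finite poset and $\mathcal J$ is a dictionary. Convexity gives $J=J^\uparrow\cap J^\downarrow$ for every interval $J$.

We will use the following observation repeatedly. If $I,K$ are intervals with $I\subseteq K^\downarrow$, then $L=I^\uparrow\cap K^\downarrow$ is convex and contains $I$, and each of its points lies above a point of $I$. Hence $L$ is an interval and $L^\uparrow=I^\uparrow$. Dually, if $K\subseteq I^\uparrow$, then $L$ is an interval containing $K$, and $L^\downarrow=K^\downarrow$.

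Order $\mathcal J$ by
$$I\sqsubseteq K\iff K^\uparrow\subseteq I^\uparrow\ \text{ and }\ I^\downarrow\subseteq K^\downarrow.$$
A *column* of $\mathcal J$ consists of the intervals with a given upset. On a column, $\sqsubseteq$ is inclusion. A *row* consists of the intervals with a given downset. On a row, $\sqsubseteq$ is reverse inclusion.

Let $\psi_J:\varprojlim_{J^\uparrow}M\to\varinjlim_{J^\downarrow}M$ be the map whose image is $\rho_JM$. It does not depend on the chosen point $x\in J$, because $J$ is connected.

Suppose $I\sqsubseteq K$. Then $L=I^\uparrow\cap K^\downarrow$ contains $I$ and $K$, and it has the upset of $I$ and the downset of $K$. Computing $\psi_L$ at a point of $I$, and then at a point of $K$, gives
$$\psi_L=\Big(\varinjlim_{I^\downarrow}M\to\varinjlim_{K^\downarrow}M\Big)\circ\psi_I=\psi_K\circ\Big(\varprojlim_{I^\uparrow}M\to\varprojlim_{K^\uparrow}M\Big).$$
So the canonical map between the colimits restricts to
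$$\rho_IM\twoheadrightarrow\rho_LM\hookrightarrow\rho_KM.$$
This makes $\rho M$ a module over $(\mathcal J,\sqsubseteq)$, whose maps are surjective within columns and injective within rows. The assignment $M\mapsto\rho M$ is a linear functor. The singletons form a copy of $P$ inside $\mathcal J$, and the restriction of $\rho M$ to them is $M$.

**Lemma 6.** *For $K\in\mathcal J$, the module $T_K:=\rho\,\mathbf k_K$ is the indicator module of $\{J\in\mathcal J:J\subseteq K\}$.*

*Proof.* If $J\not\subseteq K$, then $\psi_J$ factors through a zero space.

Let $J\subseteq K$. By convexity of $K$, the family equal to $1$ on $J^\uparrow\cap K$ and to $0$ elsewhere lies in the limit over $J^\uparrow$. Dually, the identity maps on $J^\downarrow\cap K$ define a linear form on the colimit over $J^\downarrow$. So $\rho_J\mathbf k_K$ is a line, spanned by the class of $1$ at any point of $J$.

If $I\sqsubseteq J$ both lie in $K$, then so does the connected set $I^\uparrow\cap J^\downarrow$. The structure map therefore sends generator to generator. ∎

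**Lemma 7.** *The functor $\rho$ is fully faithful.*

*Proof.* Restriction to singletons is a left inverse of $\rho$. It thus suffices to show that a morphism $\varphi:\rho M\to\rho N$ that vanishes on singletons is zero.

Fix $J\in\mathcal J$, and suppose $\varphi_I=0$ for some $I\in\mathcal J$ contained in $J$.

- The interval $I'=I^\uparrow\cap J=I^\uparrow\cap J^\downarrow$ belongs to $\mathcal J$ and to the column of $I$. Since $\rho_IM\to\rho_{I'}M$ is surjective, $\varphi_{I'}=0$.
- The interval $I''=J\cap I^\downarrow=J^\uparrow\cap I^\downarrow$ belongs to $\mathcal J$ and to the row of $I$. Since $\rho_{I''}N\to\rho_IN$ is injective, $\varphi_{I''}=0$.

Start from a singleton in $J$ and alternate the two operations. As $J$ is finite and connected, we eventually reach $J$. ∎

## 3 Existence and uniqueness of barcode complexes

Let $\mathcal A$ be the abelian category of modules over $(\mathcal J,\sqsubseteq)$, and let $S_J$ denote the simple module at $J$. Let $\mathsf K$ be the homotopy category of bounded complexes of $\mathcal J$-decomposable modules over $P$.

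**Proposition 8.** *The functor $\rho$ induces an equivalence $\mathsf K\simeq D^b(\mathcal A)$.*

The proof rests on two claims. Let $\Delta_J$ be the indicator module of $\{I\in\mathcal J: I^\downarrow=J^\downarrow,\ I\subseteq J\}$.

**Claim 9.** *Let $\mathcal C$ be a column, and let $E$ be the left Kan extension from $\mathcal C$ to $\mathcal J$. Then*
$$\operatorname{Ext}^i_{\mathcal A}(EW,V)\cong\operatorname{Ext}^i_{\mathcal C}(W,V|_{\mathcal C})$$
*for all $W$, $V$ and $i$. Moreover, $ES_J=\Delta_J$ for $J\in\mathcal C$.*

*Proof.* Let $U$ be the upset of $\mathcal C$, and let $K\in\mathcal J$. If the set $\{I\in\mathcal C:I\sqsubseteq K\}$ is nonempty, then by Definition 3 it has the greatest element $U\cap K^\downarrow$. In that case $(EW)_K=W_{U\cap K^\downarrow}$, and otherwise $(EW)_K=0$. So $E$ is exact. Its right adjoint, restriction, is exact too, and the isomorphism follows.

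The same formula shows that $(ES_J)_K\neq0$ precisely when $J\sqsubseteq K$ and $U\cap K^\downarrow=J$. This amounts to $K^\downarrow=J^\downarrow$ and $K\subseteq J$. ∎

**Claim 10.** *Each $T_K$ is an iterated extension of modules $\Delta_L$, and its restriction to each column is injective.*

*Proof.* The structure maps of $T_K$ can only enlarge the downset. Any total order on downsets that refines inclusion therefore filters $T_K$, with its rows as successive quotients.

Suppose that the row with downset $D$ contains some $I\subseteq K$. Then $L=K^\uparrow\cap D$ belongs to $\mathcal J$, and it is the largest interval of this row contained in $K$. The corresponding quotient is thus $\Delta_L$.

Likewise, suppose that the column with upset $U$ contains some $I\subseteq K$. Then $U\cap K^\downarrow$ is the largest such interval. On this column, $T_K$ is the indicator module of a principal downset, which is injective. ∎

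*Proof of Proposition 8.* The two claims give the implication

$$V\text{ is injective on every column}\ \Longrightarrow\ \operatorname{Ext}^i_{\mathcal A}(T_J,V)=0\ \text{ for all }J\text{ and }i>0.\tag{3}$$

In particular, $\operatorname{Ext}^i(T_J,T_K)=0$ for $i>0$. Together with Lemma 7, this shows that $\mathsf K\to D^b(\mathcal A)$ induces bijections on morphisms between all shifts of one-term complexes. Induction on the number of terms, using the five lemma, shows that the functor is fully faithful, as in [3, 15].

Its essential image is then a triangulated subcategory containing every $T_K$. The composition factors of $T_K$ are $S_K$, once, and modules $S_J$ with $J\subsetneq K$. By induction on $|K|$, the image contains all simple modules, so it is all of $D^b(\mathcal A)$. ∎

*Proof of Theorem 5.* A barcode complex of $M$ is an object $X\in\mathsf K$ with $\rho X\cong\rho M$ in $D^b(\mathcal A)$. By Proposition 8, one exists, and it is unique up to homotopy equivalence.

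A nonzero component $\mathbf k_J\to\mathbf k_J$ of the differential is invertible. Gaussian elimination then splits off a contractible summand $\mathbf k_J\xrightarrow{\sim}\mathbf k_J$. Repeating this writes $X$ as the sum of a minimal complex and a contractible one.

The differential of a minimal complex lies in the radical of the category of $\mathcal J$-decomposable modules. So homotopic maps between minimal complexes agree modulo the radical. A homotopy equivalence between them is therefore invertible modulo the radical, hence invertible. This proves item 1.

For barcode complexes $X,Y$ of $M,N$, Proposition 8 and Lemma 7 give

$$\operatorname{Hom}_{\mathsf K}(X,Y[n])\cong\operatorname{Ext}^n_{\mathcal A}(\rho M,\rho N),\quad\text{which is }0\text{ for }n<0\text{ and }\operatorname{Hom}(M,N)\text{ for }n=0.\tag{4}$$

This proves item 2. Item 3 computes the Euler characteristic of $\rho_J\mathsf B(M)$ by means of Lemma 6. Finally, a $\mathcal J$-decomposable module is its own minimal barcode complex, and a complex concentrated in degree zero equals its cohomology. This proves item 4. ∎

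The whole construction is self-dual. Pointwise duality replaces $P$ by its opposite, commutes with $\rho$, exchanges rows with columns, and negates the degrees in $\mathsf B(M)$.

## 4 Counting the rectangles

Now let $P=[1,n_1]\times\dots\times[1,n_d]\subset\mathbb Z^d$, and let $\mathcal J$ be its set of rectangles. Then $[s,t]\sqsubseteq[s',t']$ if and only if $s\le s'$ and $t\le t'$. For $V\in\mathcal A$ we write $V(s,t)$ for its value at $[s,t]$, and we set $V(s,t)=0$ when $s$ or $t$ lies outside $P$.

Consider a complex $X$ whose only cohomology is $M$, in degree $0$. It breaks into the short exact sequences
$$0\to\operatorname{Ker}\partial^j\to X^j\to\operatorname{Im}\partial^j\to0,\qquad 0\to\operatorname{Im}\partial^{-1}\to\operatorname{Ker}\partial^0\to M\to0.$$
It is *rank-exact* if the rank invariant is additive on each of them.

**Proposition 11.** *A bounded complex $X$ of rectangle-decomposable modules is a barcode complex of $M$ if and only if it is rank-exact with cohomology $M$.*

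*Proof.* For rectangles, $\rho$ preserves injections and surjections. By a dimension count, it therefore preserves every short exact sequence on which ranks add. This gives one direction.

Say that $V\in\mathcal A$ is *of image type* if its maps are injective within rows and surjective within columns. The factorization $V(s,s)\twoheadrightarrow V(s,t)\hookrightarrow V(t,t)$ then identifies $V$ with $\rho$ of its restriction to singletons.

Let $X$ be a barcode complex. The image of each $\rho\partial^j$ is both a submodule and a quotient of modules of image type, so it is of image type. The kernel of $\rho\partial^j$ is one of these images when $j\neq0$. When $j=0$, it is an extension of $\rho M$ by one of them. So the kernels are of image type too.

Hence the short exact sequences of $\rho X$ are obtained by applying $\rho$ to those of $X$, and ranks add. ∎

For $A\subseteq\{1,\dots,d\}$, let $e_A\in\mathbb Z^d$ be its indicator vector. Given $s\le t$, the spaces $V(s-e_A,t+e_B)$ form a commutative cube of dimension $2d$. Its arrows remove an element from $A$ or add an element to $B$. Let $C_{s,t}(V)$ be its total complex, with the vertex $(A,B)$ placed in degree $|B|-|A|$. This is a Koszul complex, in the spirit of those used for relative Betti numbers in [10].

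**Theorem 12.** *For every module $M$ over $P$ and every rectangle $[s,t]$,*
$$\beta^j([s,t])=\dim H^j\big(C_{s,t}(\rho M)\big).$$
*In particular, $\mathsf B^j(M)=0$ for $|j|\ge d$.*

*Proof.* By Lemma 6, $C_{s,t}(T_{[a,b]})$ is a tensor product of $2d$ two-term complexes. The factor belonging to $s_i$ is acyclic unless $s_i=a_i$. The factor belonging to $t_i$ is acyclic unless $t_i=b_i$. So the cohomology of $C_{s,t}(T_{[a,b]})$ is $\mathbf k$, in degree $0$, when $[a,b]=[s,t]$, and it vanishes otherwise.

Consider the double complex $C_{s,t}(\rho\mathsf B(M))$. Taking cohomology along the cube leaves a single row, whose $j$-th term has dimension $\beta^j([s,t])$. The differential of this row is zero by minimality. On the other hand, $C_{s,t}$ is an exact functor, so the total complex is quasi-isomorphic to $C_{s,t}(\rho M)$. This proves the formula.

The complex $C_{s,t}(\rho M)$ lies in degrees $-d,\dots,d$. Its first differential has an injective component, coming from a row. Its last differential has a surjective component, coming from a column. So $H^{-d}=H^d=0$. ∎

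For $d=1$ this recovers the usual barcode. For $d=2$, the Euler characteristic of $C_{s,t}(\rho M)$ is the sixteen-term formula of [6], and $\mathsf B(M)$ has the form $\mathsf B^{-1}\to\mathsf B^0\to\mathsf B^1$.

The formula is also an algorithm. For fixed $d$, it computes all the $\beta^j$ in $O(|P|^2D^3)$ field operations from the matrices of $M$, where $D$ is the largest pointwise dimension.

## 5 Local characterizations of decomposability

The next theorem holds for any finite poset and any dictionary.

**Theorem 13.** *The following are equivalent:*

1. *$\mathsf B^j(M)=0$ for all $j>0$;*
2. *$\rho M$ is injective on every column;*
3. *$\operatorname{Ext}^j_{\mathcal A}(T_J,\rho M)=0$ for all $J\in\mathcal J$ and $j>0$.*

*Dually, $\mathsf B(M)$ vanishes in negative degrees if and only if $\rho M$ is projective on every row. Hence $M$ is $\mathcal J$-decomposable if and only if $\rho M$ has injective columns and projective rows.*

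*Proof.* Under condition 1, the module $\rho M$ has a finite resolution by sums of modules $T_K$. On a column, these are injective by Claim 10. The resolution then splits there, which gives condition 2.

Condition 2 implies condition 3 by (3).

Suppose that the top degree $m$ of $\mathsf B(M)$ is positive, and let $\mathbf k_J$ be a summand of $\mathsf B^m(M)$. Its inclusion is a chain map $\mathbf k_J\to\mathsf B(M)[m]$. By minimality, it does not factor through the differential. So (4) gives $\operatorname{Ext}^m(T_J,\rho M)\neq0$, and condition 3 fails. ∎

For rectangles these Ext groups are explicit. Call *cube* a subgrid with at most two values in each coordinate.

**Corollary 14.** *Let $\mathcal J$ be the set of rectangles of a $d$-dimensional grid. Then $\mathsf B(M)$ vanishes in positive (respectively negative) degrees if and only if the same holds for the restriction of $M$ to every cube. For $d=2$, we have $\mathsf B^1(M)=0$ if and only if (1) holds on all squares, and $\mathsf B^{-1}(M)=0$ if and only if (2) does.*

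*Proof.* The column of $[a,b]$ is isomorphic to the grid $a^\uparrow$. The formula for $E$ in Claim 9 gives $T_{[a,b]}=E\,\mathbf k_{[a,b]}$.

Over $a^\uparrow$, the module $\mathbf k_{[a,b]}$ has a Koszul projective resolution, the tensor product of its one-parameter resolutions. It has one generator in degree $|B|$ for each $B\subseteq\{1,\dots,d\}$, placed at the point $c_B$ with coordinates $b_i+1$ for $i\in B$ and $a_i$ otherwise. Points outside $P$ are omitted.

By Claim 9, $\operatorname{Ext}^j(T_{[a,b]},\rho M)$ is thus the $j$-th cohomology of
$$M_a\to\bigoplus_{|B|=1}\operatorname{Im}M(a\le c_B)\to\bigoplus_{|B|=2}\operatorname{Im}M(a\le c_B)\to\cdots$$
This is also the complex attached to the rectangle $\{a\}$ and to the restriction of $M$ to the cube formed by the $c_B$. Theorem 13 now shows that vanishing on all cubes implies vanishing for $M$. The converse holds because rank-exact complexes of rectangles restrict to subgrids.

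Let $d=2$. If the cube is not a full square, the displayed complex has no higher cohomology. Otherwise it is a quotient of the acyclic complex of the constant square $M_a$. It follows that $H^2=0$, and that $H^1$ is the quotient of the left-hand side of (1) by its right-hand side.

The statements on negative degrees follow by duality. ∎

Combined with Theorem 5, the corollary shows that rectangle-decomposability can be tested on cubes. This recovers the main theorem of [6], and it parallels the characterization of block-decomposable modules in [17].

## 6 Stability

In this section, modules are finitely presented over $\mathbb R^d$. Rectangles are sets $R=\prod_i[a_i,b_i)$ with $a_i\in\mathbb R$ and $a_i<b_i\le\infty$.

Any finite collection of such modules is extended from a common finite grid: the value at $u$ is the value at the greatest grid point below $u$, or zero if there is none. Extension is exact and fully faithful, and it preserves rectangle modules, rank-exactness and minimality. By Proposition 11, each $M$ therefore has a unique minimal rank-exact complex of rectangles $\mathsf B(M)$. It lies in degrees $|j|\le d-1$, and the vanishing and the bijection in (4) still hold.

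Write $M(\delta)_u=M_{u+(\delta,\dots,\delta)}$, and let $\eta_\delta:M\to M(\delta)$ be the structure morphism. By uniqueness, $\mathsf B(M(\delta))\cong\mathsf B(M)(\delta)$.

An *$\varepsilon$-interleaving* is a pair $f:M\to N(\varepsilon)$, $g:N\to M(\varepsilon)$ whose two composites equal $\eta_{2\varepsilon}$. A *$\delta$-matching* between multisets of rectangles is a partial bijection in which matched bars are $\delta$-interleaved and unmatched bars are $\delta$-interleaved with $0$.

Let $\mathcal B^+(M)$ and $\mathcal B^-(M)$ be the multisets of bars of $\mathsf B(M)$ in even and in odd degrees. We compare them through the signed matchings of [18]. These do not define a metric in general [8].

**Theorem 15.** *If $M$ and $N$ are $\varepsilon$-interleaved, then there is a $(2d-1)\varepsilon$-matching between $\mathcal B^+(M)\sqcup\mathcal B^-(N)$ and $\mathcal B^-(M)\sqcup\mathcal B^+(N)$.*

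For rectangle-decomposable modules this is [4, Theorem 4.3]. The constant cannot be lowered for $d=1$, nor for $d=2$ by [4, Example 5.2]. We do not claim that it is optimal for larger $d$.

The proof has two steps. We first build a square root of $\eta_{2\varepsilon}$ from a system of higher homotopies, as in [13]. We then adapt Bjerkevik's triangularity argument, with a weight that takes degrees into account.

### 6.1 A square root of the shift

Let $Z=\mathsf B(M)\oplus\mathsf B(N)$, with the sign of the second differential reversed. Give a bar of $\mathsf B^j(M)$ the parity of $j$, and a bar of $\mathsf B^j(N)$ the parity of $j+1$. The two parity classes are the two multisets in the theorem.

We compose maps $Z\to Z(\delta)$ with the shifts left implicit. The map $\eta=\eta_{2\varepsilon}$ commutes with all of them.

**Claim 16.** *There are parity-reversing maps $D_m:Z^j\to Z^{j+m}((1-m)\varepsilon)$, for $2-2d\le m\le1$, whose sum $D$ satisfies $D^2=\eta$ in each degree.*

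*Proof.* Let $D_1=\partial$. Let $D_0$ be the sum of chain maps lifting $f$ and $g$, which exist by (4). Our choice of sign gives $\partial D_0+D_0\partial=0$.

Suppose that $n\le0$, that $D'=D_1+\dots+D_n$ has been constructed, and that $D'^2-\eta$ has no component of degree greater than $n$. Let $O:Z^j\to Z^{j+n}((2-n)\varepsilon)$ be its component of degree $n$. Since $D'$ commutes with $D'^2-\eta$, comparing terms of degree $n+1$ gives $\partial O=O\partial$.

This chain map is null-homotopic by (4). For $n<0$ this is automatic. For $n=0$ it holds because $O=D_0^2-\eta$ induces zero on $M\oplus N$.

So $O=-(\partial H+H\partial)$ for some $H$ of degree $n-1$. As $O$ preserves parity, we may replace $H$ by its parity-reversing part. Setting $D_{n-1}=H$ completes the inductive step. Finally, all maps of degree less than $2-2d$ vanish, because $Z$ lies in degrees $|j|\le d-1$. ∎

### 6.2 Proof of Theorem 15

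For a bar $R=[a(R),b(R))$ of $Z$, let $j(R)$ be its degree and let $v(R)=(a(R),b(R))\in\mathbb R^{2d}$. In this vector we replace $\infty$ by one fixed number that exceeds all finite coordinates by more than $8d\varepsilon$. Write $\Sigma$ for the sum of coordinates, and set
$$w(R)=\Sigma\,v(R)+(2d-1)\varepsilon\,j(R).$$

Call two bars *close* if $\|v(R)-v(S)\|_\infty\le(2d-1)\varepsilon$. Call a bar *large* if all its sides are longer than $2(2d-1)\varepsilon$. Close bars are $(2d-1)\varepsilon$-interleaved, and a bar that is not large is $(2d-1)\varepsilon$-interleaved with $0$. It thus suffices to find a matching of close bars of opposite parities that covers all large bars.

The component of $D$ from $R$ to $S$ is given by a scalar $D_{SR}$. Suppose $D_{SR}\neq0$, and let $m=j(S)-j(R)$. A nonzero morphism between rectangle modules moves both corners weakly downwards, so

$$u:=v(R)-v(S)+(1-m)\varepsilon\mathbf 1\ \ge0,\qquad \Sigma\,u=w(R)-w(S)+(2d-m)\varepsilon.\tag{5}$$

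Such a morphism is also nonzero at $a(R)$. Let $T$ be a bar and let $n=j(T)-j(R)$. Evaluating $D^2=\eta$ at the point $a(R)$ gives

$$a(R)+(2-n)\varepsilon\mathbf 1\in T\ \Longrightarrow\ \sum_SD_{TS}D_{SR}=\begin{cases}1&\text{if }T=R,\\0&\text{otherwise.}\end{cases}\tag{6}$$

**Claim 17.** *If $D_{SR}\neq0$ and $w(R)\le w(S)$, then $R$ and $S$ are close.*

*Proof.* By (5), each coordinate of $u$ lies in $[0,(2d-m)\varepsilon]$. So each coordinate of $v(R)-v(S)$ lies in $[(m-1)\varepsilon,(2d-1)\varepsilon]$. Finally, $m-1\ge1-2d$. ∎

**Claim 18.** *Let $R,T$ be large with $w(R)\le w(T)$. If $D_{TS}D_{SR}\neq0$ for some $S$, then the hypothesis of (6) holds.*

*Proof.* Set $\delta=(2-n)\varepsilon$ and $z=v(R)-v(T)+\delta\mathbf 1$. Adding two instances of (5) gives $z\ge0$ and
$$\Sigma\,z\le(4d-n)\varepsilon\le(6d-2)\varepsilon.$$
In particular, $a(R)+\delta\mathbf 1\ge a(T)$.

Suppose $a_i(R)+\delta\ge b_i(T)$ for some $i$. Then the two coordinates of $z$ in direction $i$ are at least the $i$-th side lengths of $T$ and of $R$, respectively. Hence $\Sigma\,z>(8d-4)\varepsilon\ge(6d-2)\varepsilon$, a contradiction. ∎

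Let $\mathcal S$ be a set of large bars of one parity. Let $\mathcal N$ be the set of bars of the other parity that are close to some bar of $\mathcal S$. Consider the $\mathcal S\times\mathcal S$ matrix
$$G_{TR}=\sum_{S\in\mathcal N}D_{TS}D_{SR},$$
which has rank at most $|\mathcal N|$.

Take $R,T\in\mathcal S$ with $w(R)\le w(T)$. Every bar $S$ satisfies $w(R)\le w(S)$ or $w(S)\le w(T)$. By Claim 17, every $S$ with $D_{TS}D_{SR}\neq0$ therefore lies in $\mathcal N$. So $G_{TR}$ is the full sum in (6). It equals $1$ if $T=R$, since $R$ is large. It equals $0$ if $T\neq R$, by Claim 18.

Once its indices are sorted by $w$, the matrix $G$ is thus unitriangular. Hence $|\mathcal N|\ge|\mathcal S|$.

By Hall's theorem, the large bars of either parity can be covered by a matching of close bars. By the Mendelsohn–Dulmage theorem, a single matching covers both. This proves Theorem 15. ∎

The complex also certifies approximate decomposability.

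**Proposition 19.** *If every bar of $\mathsf B^{-1}(M)$ and $\mathsf B^1(M)$ has a side of length at most $\varepsilon$, then $M$ is $\varepsilon$-interleaved with the rectangle-decomposable module $\mathsf B^0(M)$.*

*Proof.* The morphism $\eta_\varepsilon$ vanishes on $\mathsf B^{\pm1}(M)$. On $\mathsf B^0(M)$, it therefore takes values in cocycles and kills coboundaries. The maps $x\mapsto[\eta_\varepsilon x]$ and $[z]\mapsto\eta_\varepsilon z$ form the interleaving. ∎

## 7 Modules with a given rank invariant

Let $P$ be a finite 2-dimensional grid, and let $\mathbf k$ be algebraically closed. For the rank invariant $r$ of a nonzero module, let $m(R)\in\mathbb Z$ be the multiplicities in its signed barcode, and set
$$q(r)=\sum_{R,S}m(R)\,m(S)\dim\operatorname{Hom}(\mathbf k_R,\mathbf k_S).$$
Each of these dimensions is $0$ or $1$ and can be read off the corners of $R$ and $S$. The three-term complex lets us run Tits's dimension count with the rank invariant in place of the dimension vector.

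**Theorem 20.** *There is an irreducible algebraic family of modules with rank invariant $r$ in which every isomorphism class has codimension at least $1-q(r)$. In particular, if $q(r)\le0$, then infinitely many pairwise non-isomorphic modules have rank invariant $r$.*

*Proof.* Let $M$ have rank invariant $r$. Set $X=\mathsf B(M)$ and $h_{i,j}=\dim\operatorname{Hom}(X^i,X^j)$. By Theorem 5, $q(r)=\sum_{i,j}(-1)^{i+j}h_{i,j}$.

The differentials $X^{-1}\xrightarrow{\alpha}X^0\xrightarrow{\gamma}X^1$ on these three terms form a variety, cut out by $h_{-1,1}$ equations. The locus where $\rho\alpha$ is injective and $\rho\gamma$ is surjective is open. Over it, the middle cohomology spaces form vector bundles, so being of image type is again an open condition.

The resulting open set contains $X$. Each of its points $X'$ is a barcode complex of a module $M'$ with rank invariant $r$. Take one of its irreducible components. Its dimension is at least
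$$h_{-1,0}+h_{0,1}-h_{-1,1}.$$

Suppose two points give isomorphic modules. By Theorem 5 they have isomorphic minimal parts. Their contractible parts then have isomorphic terms, so they are isomorphic too. The isomorphism classes are thus the orbits of the connected group $\prod_j\operatorname{Aut}(X^j)$, which has dimension $\sum_jh_{j,j}$.

The stabilizer of $X'$ is open in the space of its chain endomorphisms. By (4), the endomorphism complex of $X'$ is exact in negative degrees and has cohomology $\operatorname{End}M'$ in degree $0$. The stabilizer therefore has dimension
$$\dim\operatorname{End}M'+h_{0,-1}+h_{1,0}-h_{1,-1}.$$
Combining the three dimensions, the orbit of $X'$ has codimension at least $\dim\operatorname{End}M'-q(r)\ge1-q(r)$. ∎

For a rectangle-decomposable module, $q(r)=\dim\operatorname{End}M>0$, in agreement with the completeness theorem of [6].

By contrast, take four generators along an antichain and two generic relations, placed at the joins of the first three and of the last three. The signed barcode has four positive and two negative quadrants, and $q(r)=6-6=0$. The missing parameter is the cross-ratio of four lines in a plane.

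## References

1. T. Aoki. Interval endomorphism algebras of posets: Reedy structure, combinatorics, and homological theory. arXiv:2609.15927.
2. H. Asashiba, E. G. Escolar, K. Nakashima, M. Yoshiwaki. Approximation by interval-decomposables and interval resolutions of persistence modules. *J. Pure Appl. Algebra* 227 (2023).
3. A. A. Beilinson. Coherent sheaves on $\mathbb P^n$ and problems of linear algebra. *Funct. Anal. Appl.* 12 (1978).
4. H. B. Bjerkevik. On the stability of interval decomposable persistence modules. *Discrete Comput. Geom.* 66 (2021). arXiv:1609.02086.
5. B. Blanchette, T. Brüstle, E. J. Hanson. Homological approximations in persistence theory. *Canad. J. Math.* 76 (2024).
6. M. B. Botnan, V. Lebovici, S. Oudot. On rectangle-decomposable 2-parameter persistence modules. arXiv:2002.08894.
7. M. B. Botnan, S. Oppermann, S. Oudot. Signed barcodes for multi-parameter persistence via rank decompositions and rank-exact resolutions. *Found. Comput. Math.* 25 (2025).
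8. M. B. Botnan, S. Oppermann, S. Oudot, L. Scoccola. On the bottleneck stability of rank decompositions of multi-parameter persistence modules. arXiv:2208.00300.
9. G. Carlsson, A. Zomorodian. The theory of multidimensional persistence. *Discrete Comput. Geom.* 42 (2009).
10. W. Chachólski, A. Guidolin, I. Ren, M. Scolamiero, F. Tombari. Koszul complexes and relative homological algebra of functors over posets. *Found. Comput. Math.*
11. N. Clause, W. Kim, F. Mémoli. The generalized rank invariant: Möbius invertibility, discriminating power, and connection to other invariants. arXiv:2207.11591.
12. G. Dalezios, J. Šťovíček. Linear Reedy categories, quasi-hereditary algebras and model structures. arXiv:2409.06823.
13. D. Eisenbud. Homological algebra on a complete intersection, with an application to group representations. *Trans. Amer. Math. Soc.* 260 (1980).
14. J. Gruber. On minimal tilting complexes in highest weight categories. arXiv:2207.11999.
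15. D. Happel. *Triangulated Categories in the Representation Theory of Finite Dimensional Algebras.* Cambridge University Press, 1988.
16. W. Kim, F. Mémoli. Generalized persistence diagrams for persistence modules over posets. arXiv:1810.11517.
17. V. Lebovici, J.-P. Lerch, S. Oudot. Local characterization of block-decomposability for multiparameter persistence modules. arXiv:2402.16624.
18. S. Oudot, L. Scoccola. On the stability of multigraded Betti numbers and Hilbert functions. *SIAM J. Appl. Algebra Geom.* 8 (2024).
19. A. Patel, P. Skraba. Möbius homology. arXiv:2307.01040.
20. C. M. Ringel. The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences. *Math. Z.* 208 (1991).
21. T. K. Dey, W. Kim, F. Mémoli. Computing generalized rank invariant for 2-parameter persistence modules via zigzag persistence and its applications. *Discrete Comput. Geom.* 71 (2024).

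## A Dictionaries and generalized ranks

**Lemma 21.** *The set of all intervals is a dictionary. So is the set of intervals with at most $p$ minimal and at most $q$ maximal elements, for any $p,q\ge1$. Given dictionaries on several posets, the products of their members form a dictionary on the product poset.*

*Proof.* Under either hypothesis of Definition 3, the set $L=I^\uparrow\cap K^\downarrow$ is an interval, as observed in Section 2. A minimal element of $L$ lies above a minimal element of $I$. The latter then belongs to $L$, so the two are equal. Dually, the maximal elements of $L$ are maximal in $K$. This proves the first two statements. For the third, the hypotheses and the operation in Definition 3 are computed factor by factor. ∎

Rectangles in a grid are the case $p=q=1$. Boxes in a product of zigzag posets come from the third statement.

**Lemma 22.** *Let $J$ be a rectangle, a box in a product of zigzag posets, or any interval of a 2-dimensional grid. Then $\dim\rho_JM$ is the rank of the canonical map $\varprojlim_JM\to\varinjlim_JM$.*

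*Proof.* By duality, it suffices to show that $J$ is initial in $J^\uparrow$, that is, that $J\cap u^\downarrow$ is connected for every $u\in J^\uparrow$. In a chain or a zigzag, this set is a nonempty intersection of two subpaths. The property passes to products, which settles the first two cases.

The third case rests on the description of the lower boundary used in [21]. List the minimal elements $a_1,\dots,a_n$ of $J$ by increasing first coordinate, and fix $i<n$. As $J$ is connected, some point of $J$ lies above both an $a_p$ with $p\le i$ and an $a_q$ with $q>i$. This point dominates $a_i\vee a_{i+1}$, so the join belongs to $J$ by convexity. The $a_i$ below $u$ have consecutive indices, and these joins connect them inside $J\cap u^\downarrow$. ∎

For other posets and intervals the two ranks may differ. Theorem 5 always refers to $\rho_J$.
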